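# A Short Proof of the Asymptotic Theory of ABC Maximum Likelihood for Hidden Markov Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate Bayesian computation (ABC) replaces the likelihood of a hidden Markov model by the probability that simulated observations fall close to the data. Dean, Singh, Jasra and Peters described the large sample behaviour of the resulting estimator, and of its noisy variant, in five theorems. We give a short, self-contained proof of all five under the original assumptions. It rests on one estimate for the effect of replacing a single factor of the likelihood.

## 1. Introduction

A hidden Markov model (HMM) consists of an unobserved Markov chain $X_k$ and observations $Y_k$, each drawn from a law that depends on the current state. Given a family of such models and data $\hat Y_1,\dots,\hat Y_n$ generated under a parameter $\theta^*$, the usual estimate of $\theta^*$ is the maximum likelihood estimator (MLE). When the observation density can be sampled but not evaluated, ABC supplies a substitute for the likelihood (Jasra et al., 2012), namely

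$$\mathbb P_\theta\big(Y_1\in B^\epsilon_{\hat Y_1},\dots,Y_n\in B^\epsilon_{\hat Y_n}\big), \tag{1}$$

where $B^\epsilon_y$ is the closed ball of radius $\epsilon$ about $y$. Its maximiser is the ABC MLE. The noisy ABC MLE, a likelihood version of a proposal of Fearnhead and Prangle (2012), first adds uniform noise of radius $\epsilon$ to the data.

Dean, Singh, Jasra and Peters (2011), cited below as DSJP, showed that the asymptotic bias of the ABC MLE vanishes as $\epsilon\to0$, at rate $O(\epsilon)$ under Lipschitz conditions. They also showed that the noisy estimator is consistent but loses Fisher information. Their proofs construct the conditional law of the hidden state, and its gradient, given doubly infinite sequences of clean and noisy observations. From these they derive an asymptotic missing information principle. The theory of the ordinary MLE is imported from Douc, Moulines and Rydén (2004).

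Two later papers return to the bias. Dean and Singh (2011) work with three derivatives and with moment conditions on the observation density, and add normality and Bernstein–von Mises theorems. Ehrlich, Jasra and Kantas (2012) reprove the $O(n\epsilon)$ bound on the error in the score, using stability of the filter derivative. We know of no other proof of the results on information loss.

### 1.1 Contribution and Structure

We reprove Theorems 1–5 of DSJP, keeping their numbering. The likelihood is an integral of a product of nearest-neighbour factors. We show that replacing one factor changes the log-likelihood and its first two derivatives by at most a constant times the size of the change. This is used in two ways.

* Replacing $g$ by its ABC approximation, one observation at a time, gives every error bound.
* Replacing one transition by a restart cuts the record in two at bounded cost. Limits in $n$ can therefore be read off from a block of fixed length, uniformly in $\epsilon$.

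No conditioning on an infinite future, no missing information principle and no result on the MLE for HMMs is needed. The infinite past appears only to match the definitions of DSJP. We also obtain slightly more than they state: the loss of information is strict in every direction that carries information.

Several ingredients are borrowed. From DSJP we take the perturbed model, the interpolation between clean and noisy records, the deconvolution argument, the use of Lebesgue differentiation and of connectedness, and the last step in the proof of Theorem 3. Contraction of the backward kernel is standard in filtering (Baum and Petrie, 1966; Douc, Moulines and Rydén, 2004). Leroux (1992) used subadditivity for HMM likelihoods, and additivity up to a bounded error is familiar for Gibbs measures (Bowen, 1975). Our identifiability argument is a simple form of the one in Douc et al. (2011). Related bounds on likelihood derivatives appear in Bickel, Ritov and Rydén (2002), and Douc (2005) compares block and asymptotic information.

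Section 2 fixes the setting. Sections 3 and 4 treat the two estimators, and Section 5 is a summary. Appendix A contains the replacement estimate, and Appendix B deduces the lemmas stated in the text.

## 2. Notation and Assumptions

### 2.1 Notation and Main Assumptions

The parameter set $\Theta\subset\mathbb R^d$ is compact. The hidden chain lives on a Polish space $\mathcal X$ and has transition density $q_\theta(x,x')$ with respect to a finite measure $\mu$. Given the chain, the $Y_k\in\mathcal Y\subset\mathbb R^m$ are independent, with densities $g_\theta(y|X_k)$ with respect to a finite measure $\nu$. We rescale $\mu$ and $\nu$ to be probability measures, which only shifts log-likelihoods by a quantity free of $\theta$.

We write $y_{k:n}=(y_k,\dots,y_n)$. The $Z_k$ are i.i.d. uniform on $B^1_0$ and independent of the model, and

$$W_k=Y_k+\epsilon Z_k .$$

Likelihoods are computed from an arbitrary fixed initial law $\pi_0$. The data are generated under $\theta^*$ from an arbitrary initial law, not necessarily $\pi_0$. The stationary law of the model is $\bar{\mathbb P}_\theta$, and $\bar{\mathbb E}$ denotes expectation under $\bar{\mathbb P}_{\theta^*}$. Gradients are taken in $\theta$, and matrices carry the Frobenius norm.

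### 2.2 Particular Assumptions

These are the assumptions of DSJP. Each is required for all values of $x,x',y,y'$.

* **(A1)** $\theta^*$ is interior to $\Theta$, and for $\theta\ne\theta^*$ the law of $(Y_k)$ under $\bar{\mathbb P}_\theta$ differs from its law under $\bar{\mathbb P}_{\theta^*}$.
* **(A2)** $q_\theta(x,x')$ and $g_\theta(y|x)$ are continuous in $\theta$.
* **(A3)** $0<\underline c\le q_\theta(x,x'),\,g_\theta(y|x)\le\overline c<\infty$ on $\Theta$.
* **(A4)** $q_\theta(x,x')$ and $g_\theta(y|x)$ are $C^2$ in $\theta$ on an open ball $G\subset\Theta$ centred at $\theta^*$.
* **(A5)** The first two derivatives of $\log q_\theta$ and $\log g_\theta$ are uniformly bounded on $G$.
* **(A6)** $|g_\theta(y|x)-g_\theta(y'|x)|\le L|y-y'|$.
* **(A7)** $|\nabla g_\theta(y|x)-\nabla g_\theta(y'|x)|\le L|y-y'|$.

We replace $G$ by a smaller concentric closed ball. For a function $f$ of $\theta$, put

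$$\|f\|_0=\sup_\Theta|f|,\qquad \|f\|_s=\max_{0\le j\le s}\sup_G|\nabla^jf|\quad(s=1,2).$$

A statement involving $\|\cdot\|_s$ is asserted for $s=0$ under (A2)–(A3), and for $s=1,2$ under (A2)–(A5). The letter $K$ denotes a constant that may change from line to line. It depends only on $d$ and the bounds in (A3) and (A5), and never on $n$, $\epsilon$, $\pi_0$ or the observations.

## 3. Approximate Bayesian Computation

### 3.1 Estimation Procedure

**Procedure 1 (ABC MLE).** Let $\hat\theta^\epsilon_n$ maximise (1) over $\Theta$.

Put $g^0=g$, and for $\epsilon>0$ put

$$g^\epsilon_\theta(y|x)=\frac1{\nu(B^\epsilon_y)}\int_{B^\epsilon_y}g_\theta(y'|x)\,\nu(dy'),$$

with $g^\epsilon=1$ if the ball is null. Being an average, $g^\epsilon$ inherits the smoothness in $\theta$ of $g$, as well as the bounds on $g$ and its derivatives.

Call a function $h_\theta(x)$ a *weight* if it equals $g^\epsilon_\theta(y|x)$ for some $y$ and some $\epsilon\ge0$. For a list of weights, define the function of $\theta$

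$$\ell(h_{1:n})=\log\int\prod_{k=1}^n q_\theta(x_{k-1},x_k)\,h_{k,\theta}(x_k)\;\pi_0(dx_0)\,\mu^{\otimes n}(dx_{1:n}).$$

We write $\log p^\epsilon_\theta(y_{1:n})$ for this function when $h_k=g^\epsilon(y_k|\cdot)$, and we put $p=p^0$. The probability (1) equals $p^\epsilon_\theta(\hat Y_{1:n})\prod_k\nu(B^\epsilon_{\hat Y_k})$. The product is almost surely positive and free of $\theta$, so $\hat\theta^\epsilon_n$ maximises $p^\epsilon_\theta(\hat Y_{1:n})$.

Let $\mathbb Q$ be the reference law under which the $Y_k$ are i.i.d. with law $\nu$ and the $Z_k$ are as before. Under $\mathbb Q$, the law of $Y_k$ given $W_k=w$ is the normalised restriction of $\nu$ to $B^\epsilon_w$. Hence

$$g^\epsilon_\theta(W_k|x)=\mathbb E_{\mathbb Q}\big[g_\theta(Y_k|x)\mid W_k\big]. \tag{2}$$

The pair $(Y_{1:n},W_{1:n})$ has density $p_\theta(Y_{1:n})$ relative to $\mathbb Q$. By (2), $W_{1:n}$ alone has density $p^\epsilon_\theta(W_{1:n})$. As DSJP observed, ABC thus evaluates the likelihood of the noisy model at clean data.

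### 3.2 Theoretical Results

For $\epsilon\ge0$ define

$$l^\epsilon(\theta)=\bar{\mathbb E}\log p^\epsilon_\theta(Y_1|Y_{-\infty:0}),\qquad \tilde l^\epsilon(\theta)=\bar{\mathbb E}\log p^\epsilon_\theta(W_1|W_{-\infty:0}),$$

and, under (A4)–(A5),

$$I^\epsilon=\bar{\mathbb E}\big[\nabla\log p^\epsilon_{\theta^*}(W_1|W_{-\infty:0})\,\nabla\log p^\epsilon_{\theta^*}(W_1|W_{-\infty:0})^T\big].$$

Conditioning on the infinite past means a limit over finite pasts, which exists by Lemma 6. We write $l=l^0=\tilde l^0$, and $I=I^0$ for the asymptotic Fisher information of the original model.

**Theorem 1.** *Assume (A2)–(A3). For every $\epsilon>0$ the set $\mathcal T^\epsilon$ of maximisers of $l^\epsilon$ on $\Theta$ is nonempty. For any initial distribution, almost surely every accumulation point of $(\hat\theta^\epsilon_n)$ lies in $\mathcal T^\epsilon$.*

The following two lemmas, proved in Appendix B, are used throughout the paper.

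**Lemma 1.**

1. *If two lists of weights differ only in position $k$, then*
$$\|\ell(h_{1:n})-\ell(h'_{1:n})\|_s\le K\int\|h_k(x)-h_k'(x)\|_s\,\mu(dx).$$
2. *For every list of weights and every $k$,*
$$\|\ell(h_{1:n})-\ell(h_{1:k})-\ell(h_{k+1:n})\|_s\le K,\qquad\|\ell(h_1)\|_s\le K.$$
*Changing $\pi_0$ changes $\ell(h_{1:n})$ by at most $K$ in the same norm.*

**Lemma 2.** *Let $\epsilon\ge0$, let $(V,\lambda)$ be either $(Y,l^\epsilon)$ or $(W,\tilde l^\epsilon)$, and put $L_n(\theta)=\log p^\epsilon_\theta(V_{1:n})$. Then $\lambda$ is continuous on $\Theta$, and under (A4)–(A5) it is $C^2$ on $G$. Moreover*

$$\|\bar{\mathbb E}L_r-r\lambda\|_s\le K\quad\text{for all }r\ge1,\qquad\|L_n/n-\lambda\|_s\to0\quad\text{a.s.}$$

*Proof of Theorem 1.* By Lemma 2, $n^{-1}\log p^\epsilon_\theta(Y_{1:n})$ converges almost surely to the continuous function $l^\epsilon$, uniformly on the compact set $\Theta$. So $l^\epsilon$ has a maximiser, and any accumulation point of maximisers is a maximiser of $l^\epsilon$. ∎

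**Theorem 2.** *Assume (A1)–(A3). Then $\sup_{\theta\in\mathcal T^\epsilon}|\theta-\theta^*|\to0$ as $\epsilon\to0$.*

The next lemma, also proved in Appendix B, describes the correctly specified model. Let $S^\epsilon_n=\nabla\log p^\epsilon_{\theta^*}(W_{1:n})$. Here $\pi_0$ is taken to be the stationary law of the chain under $\theta^*$, and is held fixed when differentiating. Put $I^\epsilon_n=\bar{\mathbb E}[S^\epsilon_n(S^\epsilon_n)^T]$, $S_n=S^0_n$ and $I_n=I^0_n$.

**Lemma 3.** *Let $\epsilon\ge0$.*

1. *Under (A1)–(A3), $\theta^*$ is the unique maximiser of $\tilde l^\epsilon$.*
2. *Under (A2)–(A5), $\nabla^2\tilde l^\epsilon(\theta^*)=-I^\epsilon$. For every $r\ge1$ we have $\bar{\mathbb E}S^\epsilon_r=0$ and $\|I^\epsilon_r-rI^\epsilon\|\le K$.*

*Proof of Theorem 2.* Pass from $p_\theta(Y_{1:n})$ to $p^\epsilon_\theta(Y_{1:n})$ one weight at a time, using Lemma 1(1). Take expectations, divide by $n$ and apply Lemma 2. Since $Y_k$ has $\nu$-density at most $\overline c$, this gives

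$$\|l^\epsilon-l\|_s\le K\iint\|g^\epsilon(y|x)-g(y|x)\|_s\,\nu(dy)\,\mu(dx). \tag{3}$$

Take $s=0$. For each $x$, apply the differentiation theorem (F2) of Appendix A to the map $y\mapsto g(y|x)\in C(\Theta)$. It shows that the integrand tends to zero for $\nu$-almost every $y$. By bounded convergence, $\|l^\epsilon-l\|_0\to0$.

Every $\theta\in\mathcal T^\epsilon$ satisfies $l(\theta)\ge l(\theta^*)-2\|l^\epsilon-l\|_0$. The claim follows because $l$ is continuous on the compact set $\Theta$ and, by Lemma 3(1), is maximised only at $\theta^*$. ∎

**Theorem 3.** *Assume (A1)–(A7) and that $I$ is invertible. There are $C,\bar\epsilon\in(0,\infty)$ such that $\sup_{\theta\in\mathcal T^\epsilon}|\theta-\theta^*|\le C\epsilon$ for all $\epsilon\le\bar\epsilon$.*

*Proof.* By (A6)–(A7), inequality (3) with $s=1$ gives $\|l^\epsilon-l\|_1\le KL\epsilon$. By Lemma 3,

$$\nabla l(\theta)=-I(\theta-\theta^*)+o(|\theta-\theta^*|).$$

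Let $\sigma>0$ be the least eigenvalue of $I$. For small $\epsilon$, Theorem 2 places every $\theta\in\mathcal T^\epsilon$ in the interior of $G$ and as close to $\theta^*$ as we wish. Then $\nabla l^\epsilon(\theta)=0$, and

$$\tfrac\sigma2|\theta-\theta^*|\le|\nabla l(\theta)|=|\nabla l(\theta)-\nabla l^\epsilon(\theta)|\le KL\epsilon.\qquad∎$$

## 4. Noisy Approximate Bayesian Computation

### 4.1 Estimation Procedure

**Procedure 2 (Noisy ABC MLE).** Apply Procedure 1 to the noisy data $W_{1:n}$. That is, let $\tilde\theta^\epsilon_n$ be a measurable maximiser of $p^\epsilon_\theta(W_{1:n})$.

This is the estimator described in Section 4.1 of DSJP, the exact MLE of the noisy model. Their displayed formula for it has $Y^\epsilon_k$ in place of $Y_k$ inside the probability, which we read as a misprint.

### 4.2 Theoretical Results

**Theorem 4.** *Assume (A1)–(A3). For every $\epsilon>0$, $\tilde\theta^\epsilon_n\to\theta^*$ almost surely.*

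*Proof.* By Lemma 2, the normalised log-likelihood converges uniformly to the continuous function $\tilde l^\epsilon$. By Lemma 3(1), its only maximiser is $\theta^*$. ∎

**Theorem 5.** *Assume (A1)–(A5).*

1. *$I\ge I^\epsilon$. If $\nu$ has connected support and $\epsilon>0$, then $v^TI^\epsilon v<v^TIv$ whenever $v^TIv>0$. In particular, $I^\epsilon\ne I$ if $I\neq0$.*
2. *$I^\epsilon\to0$ as $\epsilon\to\infty$.*
3. *$I^\epsilon\to I$ as $\epsilon\to0$. Whenever $I^\epsilon$ is invertible, and hence for all small $\epsilon$ if $I$ is invertible,*
$$\sqrt n\,(\tilde\theta^\epsilon_n-\theta^*)\Rightarrow N\big(0,(I^\epsilon)^{-1}\big).$$
4. *If (A6)–(A7) also hold, then $\|I-I^\epsilon\|=O(\epsilon^2)$.*

The strict inequality asserted by DSJP is the last sentence of part 1; see their Lemma 4. To prove strictness we need one fact about independent observations, established in Appendix B.

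**Lemma 4.** *Let $\nu$ have connected support, and fix $\epsilon,\kappa>0$ and $r\ge1$. Let $f$ be a bounded measurable function on $\mathcal Y^r$ such that no constant $a$ satisfies $|f-a|\le\kappa$ $\nu^{\otimes r}$-a.e. Then there is $\eta>0$ such that*

$$\mathbb E_{\mathbb Q}\big[(u(Y_{1:r})-\varphi(W_{1:r}))^2\big]\ge\eta$$

*for all measurable $u$ and $\varphi$ with $|u-f|\le\kappa$.*

*Proof of Theorem 5.* Fix $n$. For $0\le k\le n$, let $\ell_k$ be the log-likelihood of the record $(Y_{1:k},W_{k+1:n})$. Its weights are $g(Y_i|\cdot)$ for $i\le k$ and $g^\epsilon(W_i|\cdot)$ for $i>k$, and its initial law is the one used for $S_n$. Put $H_k=\nabla\ell_k(\theta^*)$, so that $H_0=S^\epsilon_n$ and $H_n=S_n$.

Let $\mathcal F_k=\sigma(Y_{1:k},W_{1:n})$. By (2) and independence under $\mathbb Q$,

$$e^{\ell_k(\theta)}=\mathbb E_{\mathbb Q}[p_\theta(Y_{1:n})\mid\mathcal F_k].$$

Differentiating at $\theta^*$ and using Bayes' formula gives $H_k=\bar{\mathbb E}[S_n\mid\mathcal F_k]$. So $(H_k)$ is a martingale, and

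$$I_n-I^\epsilon_n=\sum_{k=1}^n\bar{\mathbb E}\big[(H_k-H_{k-1})(H_k-H_{k-1})^T\big]. \tag{4}$$

By Lemma 3(2), the left side divided by $n$ tends to $I-I^\epsilon$.

*Part 1.* Identity (4) gives $I\ge I^\epsilon$.

Now let $\nu$ have connected support, and let $v$ be a unit vector with $v^TIv>0$. Let $\kappa$ be twice the constant in Lemma 1(2) for $s=1$. By Lemma 3(2) we may fix $r$ with $v^TI_rv>\kappa^2$. Write $v^TS_r=f(Y_{1:r})$. This variable has variance greater than $\kappa^2$, so $f$ is not within $\kappa$ of a constant. Let $\eta$ be given by Lemma 4.

Consider a block $J=\{k+1,\dots,k+r\}\subset\{1,\dots,n\}$, and condition on the outside data $O=(Y_{1:k},W_{k+r+1:n})$. Cut $\ell_{k+r}$ at both ends of $J$ using Lemma 1(2). This gives

$$v^TH_{k+r}=b(O)+u_O(Y_J),\qquad|u_O-f|\le\kappa,$$

where $b(O)$ is the contribution of the two outer pieces. On the other hand, $v^TH_k-b(O)$ is a function of $O$ and $W_J$ alone.

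Given $O$ and the hidden chain, $(Y_J,W_J)$ has density $\prod_{i\in J}g_{\theta^*}(Y_i|X_i)\ge\underline c^{\,r}$ relative to $\mathbb Q$. The same lower bound therefore holds given $O$ only, and Lemma 4 yields

$$\bar{\mathbb E}\big[(v^TH_{k+r}-v^TH_k)^2\big]\ge\underline c^{\,r}\eta .$$

Group the martingale increments in (4) into $\lfloor n/r\rfloor$ disjoint blocks. Dividing by $n$ and letting $n\to\infty$ gives $v^T(I-I^\epsilon)v\ge\underline c^{\,r}\eta/r>0$.

*Part 2.* The bound $\|I^\epsilon-I^\epsilon_r/r\|\le K/r$ is uniform in $\epsilon$, so it suffices to show that $I^\epsilon_r\to0$ for each fixed $r$. Write $S^\epsilon_r=\varphi_\epsilon(W_{1:r})$, where $|\varphi_\epsilon|\le Kr$ everywhere by Lemma 1(2). Since $S^\epsilon_r=\bar{\mathbb E}[S_r\mid W_{1:r}]$,

$$\operatorname{tr}I^\epsilon_r=\bar{\mathbb E}\big[S_r^T\varphi_\epsilon(Y_{1:r}+\epsilon Z_{1:r})\big].$$

For fixed $y$, the total variation distance between the laws of $y+\epsilon Z_{1:r}$ and $\epsilon Z_{1:r}$ tends to zero as $\epsilon\to\infty$. So the right side differs by $o(1)$ from $\bar{\mathbb E}[S_r^T\varphi_\epsilon(\epsilon Z_{1:r})]$. This expectation vanishes, because $S_r$ is centred and independent of $Z_{1:r}$.

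*Part 3.* Again it suffices to fix $r$. For every bounded continuous $\varphi$, as $\epsilon\to0$,

$$\operatorname{tr}(I_r-I^\epsilon_r)=\bar{\mathbb E}|S_r-S^\epsilon_r|^2\le\bar{\mathbb E}|S_r-\varphi(W_{1:r})|^2\longrightarrow\bar{\mathbb E}|S_r-\varphi(Y_{1:r})|^2 .$$

Such functions are dense in $L^2$ of the law of $Y_{1:r}$, so the limit can be made arbitrarily small. Since $I_r-I^\epsilon_r\ge0$, it follows that $I^\epsilon_r\to I_r$.

For normality, fix $\epsilon$ and let $L_n=\log p^\epsilon_\theta(W_{1:n})$. Changing $\pi_0$ moves $\nabla L_n$ by at most $K$. To find the limit law of $n^{-1/2}\nabla L_n(\theta^*)$ we may therefore take $\pi_0$ to be the initial law of the data.

Then $\Delta_k=L_k-L_{k-1}$ is the conditional log-density of $W_k$ given $W_{1:k-1}$, and $\|\Delta_k\|_2\le K$ by Lemma 1(2). Hence the $\nabla\Delta_k(\theta^*)$ are bounded martingale differences, with conditional covariances $-\mathbb E[\nabla^2\Delta_k(\theta^*)\mid W_{1:k-1}]$. By the strong law in (F3), the average of these covariances has the same limit as $-\nabla^2L_n(\theta^*)/n$. By Lemmas 2 and 3(2), that limit is $I^\epsilon$. The central limit theorem in (F3) now gives $n^{-1/2}\nabla L_n(\theta^*)\Rightarrow N(0,I^\epsilon)$.

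By Theorem 4, almost surely for large $n$,

$$0=\nabla L_n(\theta^*)+\Big(\int_0^1\nabla^2L_n\big(\theta^*+t(\tilde\theta^\epsilon_n-\theta^*)\big)\,dt\Big)(\tilde\theta^\epsilon_n-\theta^*).$$

By Lemma 2 with $s=2$, the integral divided by $n$ tends to $-I^\epsilon$. Slutsky's lemma gives the stated limit.

*Part 4.* The weight $g^\epsilon(W_k|x)$ is an average of $g(y|x)$ over points $y$ within $2\epsilon$ of $Y_k$. By (A6)–(A7), $\|g^\epsilon(W_k|x)-g(Y_k|x)\|_1\le2L\epsilon$. Lemma 1(1) then gives $|H_k-H_{k-1}|\le KL\epsilon$, and (4) gives $\|I-I^\epsilon\|\le KL^2\epsilon^2$. ∎

## 5. Summary

The five theorems of DSJP follow from the stability of the log-likelihood under replacement of one factor. Summed over the observations, this bounds the bias. Summed in squares along a martingale, it bounds the loss of information. Applied at the ends of a block, it reduces the remaining questions to a fixed number of observations. Like the original proof, the argument relies on the two-sided bounds in (A3), and we have not tried to weaken them.

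## Appendix A: Auxiliary Results

We quote three classical theorems.

**(F1)** If $(\xi_t)$ is a bounded, stationary, ergodic sequence in a separable Banach space, then its averages converge almost surely in norm to $\mathbb E\xi_1$ (Krengel, 1985, Section 4.2).

**(F2)** Let $\nu$ be a finite Borel measure on $\mathbb R^m$, and let $F$ be a bounded measurable map into a separable Banach space. Then for $\nu$-almost every $y$,

$$\frac1{\nu(B^\epsilon_y)}\int_{B^\epsilon_y}\|F(y')-F(y)\|\,\nu(dy')\to0\qquad(\epsilon\to0).$$

This is the scalar Lebesgue–Besicovitch theorem (Mattila, 1995, Chapter 2), applied to $\|F-e\|$ for $e$ in a countable dense set.

**(F3)** If $(D_k)$ are uniformly bounded martingale differences in a Euclidean space, then $n^{-1}\sum_{k\le n}D_k\to0$ almost surely. If in addition the averages of their conditional covariances converge almost surely to a constant matrix $\Sigma$, then $n^{-1/2}\sum_{k\le n}D_k\Rightarrow N(0,\Sigma)$ (Hall and Heyde, 1980, Chapters 2 and 3).

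We turn to the main estimate. Fix $s\in\{0,1,2\}$ and $M>1$. A *factor* is a measurable function $\psi_\theta(x,x')$, of class $C^s$ in $\theta$, such that $\psi\ge1/M$ and $\|\psi(x,x')\|_s\le M$ for all $x,x'$. For a list of factors put

$$\Lambda(\psi_{1:n})=\log\int\prod_{j=1}^n\psi_j(x_{j-1},x_j)\,\mu^{\otimes(n+1)}(dx_{0:n}).$$

**Lemma 5.** *If two lists of factors differ only in position $k$, then*

$$\|\Lambda(\psi_{1:n})-\Lambda(\psi'_{1:n})\|_s\le K\iint\|\psi_k(x,x')-\psi'_k(x,x')\|_s\,\mu(dx)\,\mu(dx'),$$

*where $K$ depends only on $M$ and $d$.*

*Proof.* Define the forward functions and backward kernels by $\alpha_0=1$ and

$$\alpha_j(x')=\int\alpha_{j-1}(x)\psi_j(x,x')\,\mu(dx),\qquad P_j(x',dx)=\frac{\alpha_{j-1}(x)\psi_j(x,x')\,\mu(dx)}{\alpha_j(x')}.$$

Each probability measure $P_j(x',\cdot)$ dominates $M^{-2}$ times the normalisation of $\alpha_{j-1}\mu$, which does not depend on $x'$. With $\operatorname{osc}f=\sup f-\inf f$, this gives

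$$\operatorname{osc}(P_jf)\le\rho\operatorname{osc}f,\qquad\rho=1-M^{-2}. \tag{5}$$

We claim that

$$\|\log\alpha_j(x)-\log\alpha_j(\tilde x)\|_s\le K\qquad\text{for all }j,x,\tilde x. \tag{6}$$

Without derivatives this is clear, since $\alpha_j(x)/\alpha_j(\tilde x)\le M^2$. For the derivatives, let $\partial$ denote differentiation in $\theta$ along a unit vector, and put $u=\log\alpha_{j-1}+\log\psi_j(\cdot,x')$. Then $\log\alpha_j(x')=\log\int e^u\,d\mu$. Taking mean and variance under $P_j(x',\cdot)$, we have

$$\partial\log\alpha_j(x')=\mathbb E[\partial u],\qquad\partial^2\log\alpha_j(x')=\mathbb E[\partial^2u]+\operatorname{Var}[\partial u].$$

The derivatives of $\log\psi_j$ are bounded. By (5), the oscillations $a_j=\operatorname{osc}\partial\log\alpha_j$ and, when $s=2$, $b_j=\operatorname{osc}\partial^2\log\alpha_j$ satisfy

$$a_j\le\rho a_{j-1}+K,\qquad b_j\le\rho b_{j-1}+K+(a_{j-1}+K)^2,\qquad a_0=b_0=0.$$

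Both sequences are therefore bounded, which proves (6).

By symmetry, (6) also holds for the function $\beta(x_k)$ obtained by integrating $\psi_{k+1}\cdots\psi_n$ over $x_{k+1:n}$. Fix $\tilde x$ and set

$$\gamma(x,x')=\frac{\alpha_{k-1}(x)\,\beta(x')}{\alpha_{k-1}(\tilde x)\,\beta(\tilde x)}.$$

Then $\gamma\ge1/K$ and $\|\gamma(x,x')\|_s\le K$. Neither $\alpha_{k-1}$ nor $\beta$ involves the $k$th factor. Hence, with double integrals taken against $\mu\otimes\mu$,

$$\Lambda(\psi'_{1:n})-\Lambda(\psi_{1:n})=\log\frac{\iint\gamma\psi_k'}{\iint\gamma\psi_k}=\int_0^1\frac{\iint\gamma\,(\psi'_k-\psi_k)}{\iint\gamma\,\big((1-t)\psi_k+t\psi'_k\big)}\,dt .$$

The last denominator is bounded below and bounded in $\|\cdot\|_s$, so its reciprocal is bounded in $\|\cdot\|_s$. Leibniz's rule gives the result. ∎

To apply this to a list of weights, put

$$\psi_1(x,x')=h_1(x')\int q(x_0,x')\,\pi_0(dx_0),\qquad\psi_j(x,x')=q(x,x')\,h_j(x')\quad(j\ge2). \tag{7}$$

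By (A2)–(A3), together with (A4)–(A5) when $s\ge1$, these are factors. The constant $M$ does not depend on the weights or on $\pi_0$, and $\ell(h_{1:n})=\Lambda(\psi_{1:n})$.

The remaining lemma is needed only to identify our limits with the definitions of $l^\epsilon$, $\tilde l^\epsilon$ and $I^\epsilon$.

**Lemma 6.** *For any sequence $y_{-\infty:1}$, the functions $f_n=\log p^\epsilon_\theta(y_1|y_{-n:0})$ satisfy $\|f_n\|_s\le K$. They converge uniformly on $\Theta$ to a limit that does not depend on $\pi_0$. Under (A4)–(A5), their gradients converge on $G$ to the gradient of the limit.*

*Proof.* The bound follows from Lemma 5, because replacing the last factor by $1$ removes $y_1$ from the likelihood.

Let $\alpha_j$ and $\alpha'_j$, indexed by time, be the forward functions of the records starting at $-n$ and at $-n'\le-n$, possibly with different initial laws. The ratio $R_j=\alpha'_j/\alpha_j$ satisfies $R_j=P_jR_{j-1}$ for $j>-n$, and $\sup R_{-n}\le M^4\inf R_{-n}$. The infimum of $R_j$ cannot decrease with $j$, so (5) gives

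$$\sup R_0/\inf R_0\le1+M^4\rho^n.$$

For $j=0$ and $j=1$, the likelihood ratio $\int\alpha'_j\,d\mu\big/\int\alpha_j\,d\mu$ lies between $\inf R_0$ and $\sup R_0$. Hence $|f_{n'}-f_n|\le M^4\rho^n$. Finally, the bound for $s=2$ makes the gradients equicontinuous, and they converge by the Arzelà–Ascoli theorem. ∎

## Appendix B: Proofs of Lemmas 1, 2, 3 and 4

*Proof of Lemma 1.* Part 1 is Lemma 5 applied to the factors (7).

For part 2, replace $\psi_{k+1}$ by $h_{k+1}(x')\int q(x_0,x')\,\pi_0(dx_0)$. By Lemma 5 this changes $\Lambda$ by at most $K$. The new factor does not depend on its first argument, so the integral splits and $\Lambda$ becomes $\ell(h_{1:k})+\ell(h_{k+1:n})$. The bound on $\ell(h_1)$ follows by replacing $\psi_1$ with $1$. A change of $\pi_0$ affects only $\psi_1$. ∎

*Proof of Lemma 2.* We work in the separable Banach space $C(\Theta)$ if $s=0$, and in $C^s(G)$ otherwise. Fix $r$ and put $j=\lfloor n/r\rfloor$. Repeated use of Lemma 1(2) gives

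$$\Big\|L_n-\sum_{t=0}^{j-1}\log p^\epsilon_\theta(V_{tr+1:(t+1)r})\Big\|_s\le K(j+r). \tag{8}$$

Taking expectations, we obtain

$$\limsup_n\|\bar{\mathbb E}L_n/n-\bar{\mathbb E}L_r/r\|_s\le K/r.$$

So $\bar{\mathbb E}L_n/n$ is a Cauchy sequence, and its limit is within $K/r$ of $\bar{\mathbb E}L_r/r$. By stationarity, $\bar{\mathbb E}L_n/n$ is a Cesàro mean of the terms $\bar{\mathbb E}\log p^\epsilon_\theta(V_1|V_{-k:0})$. Lemma 6 identifies the limit as $\lambda$.

By (A3), the successive blocks of length $r$ of $(X_k,Y_k,Z_k)$ form a Markov chain satisfying Doeblin's condition. They are therefore ergodic under $\bar{\mathbb P}_{\theta^*}$. Applying (F1) in (8) gives $\limsup_n\|L_n/n-\lambda\|_s\le K/r$ almost surely, and we let $r\to\infty$.

For any initial law of the data, $X_1$ has $\mu$-density between $\underline c$ and $\overline c$. The law of $(Y_k,Z_k)_{k\ge1}$ is thus equivalent to the stationary one, and the convergence holds for it too. ∎

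*Proof of Lemma 3.* For part 1, let $\theta\ne\theta^*$. The characteristic function of $\epsilon Z_{1:n}$ is real analytic and equals $1$ at the origin, so it is nonzero on a dense set. Hence the law of $W_{1:n}$ determines that of $Y_{1:n}$. By (A1), the laws of $(W_k)$ under $\bar{\mathbb P}_\theta$ and $\bar{\mathbb P}_{\theta^*}$ differ.

Both laws are ergodic. Considering the empirical frequency of a cylinder set on which they disagree, we find events $A_n\in\sigma(W_{1:n})$ with $\bar{\mathbb P}_{\theta^*}(A_n)\to1$ and $\bar{\mathbb P}_\theta(A_n)\to0$. By the log-sum inequality, the Kullback–Leibler divergence $\mathrm{KL}_n$ between the two laws of $W_{1:n}$ satisfies

$$\mathrm{KL}_n\ge-\log2-\bar{\mathbb P}_{\theta^*}(A_n)\log\bar{\mathbb P}_\theta(A_n)\longrightarrow\infty .$$

Lemma 2 holds for every $\pi_0$, in particular for the two stationary laws. It gives $\mathrm{KL}_n=n\big(\tilde l^\epsilon(\theta^*)-\tilde l^\epsilon(\theta)\big)+O(1)$. Therefore $\tilde l^\epsilon(\theta^*)>\tilde l^\epsilon(\theta)$.

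For part 2, note that $p^\epsilon_\theta$ is a probability density with bounded derivatives. Differentiating its integral twice gives

$$\bar{\mathbb E}S^\epsilon_r=0,\qquad I^\epsilon_r=-\bar{\mathbb E}\nabla^2\log p^\epsilon_{\theta^*}(W_{1:r}).$$

By Lemma 2, $\|I^\epsilon_r+r\nabla^2\tilde l^\epsilon(\theta^*)\|\le K$. Also, $S^\epsilon_r$ is the sum of the martingale differences $\nabla\log p^\epsilon_{\theta^*}(W_k|W_{1:k-1})$, so $I^\epsilon_r/r$ is the Cesàro mean of their covariances. By stationarity and Lemma 6, it tends to $I^\epsilon$. Thus $\nabla^2\tilde l^\epsilon(\theta^*)=-I^\epsilon$, and the bound follows. ∎

*Proof of Lemma 4.* For a given $u$, the infimum over $\varphi$ equals $N(u)^2$, where

$$N(u)=\big\|u(Y_{1:r})-\mathbb E_{\mathbb Q}[u(Y_{1:r})\mid W_{1:r}]\big\|_{L^2(\mathbb Q)} .$$

This is a continuous seminorm on $L^2(\nu^{\otimes r})$, so it is weakly lower semicontinuous. It therefore attains its minimum, at some $u$, on the weakly compact set $\{u:|u-f|\le\kappa\text{ a.e.}\}$.

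Suppose that $N(u)=0$. Then $u(Y_{1:r})=\varphi(W_{1:r})$ almost surely for some $\varphi$. By Fubini's theorem, for Lebesgue-almost every $w$, the function $u$ is $\nu^{\otimes r}$-a.e. constant on $B^\epsilon_{w_1}\times\dots\times B^\epsilon_{w_r}$. Such $w$ are dense, so every point of $(\operatorname{supp}\nu)^r$ has an open neighbourhood on which $u$ is a.e. constant.

Every neighbourhood of a point of the support has positive measure. These constants therefore define a locally constant function on the connected set $(\operatorname{supp}\nu)^r$. Hence $u$ is a.e. equal to a single constant, contrary to the hypothesis on $f$. So $\eta=N(u)^2>0$. ∎
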